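\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}

\title[Briot and Bouquet problem by an area argument]
{Solution of the Briot and Bouquet problem by an area argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F50, 34M35.}

\begin{document}

\begin{abstract}
We give a short elementary proof of P\'erez-Marco's theorem that an irrationally
indifferent fixed point of a holomorphic germ attracts no orbit other than itself.
The proof counts the area of the disjoint iterates of a round disk. It uses no
hedgehogs, circle diffeomorphisms, renormalization or continued fractions.
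\end{abstract}

\maketitle

\section{Introduction.}

This article contains a self-contained proof of a Theorem of R. P\'erez-Marco
(\cite{PM1}, \cite{PM4}):

\begin{theorem}\label{thm_main}
Let $f(z)=\lambda z+\cO(z^2)$ be a holomorphic germ with $\lambda=e^{2\pi i\alpha}$
and $\alpha\in\RR-\QQ$. Then the only orbit of $f$ or of $f^{-1}$ that converges to $0$
is the fixed point itself.
\end{theorem}

This statement answers a problem on singular differential equations that goes back to
Briot and Bouquet, and a question of Fatou on iteration (see Section \ref{sec_history}).

\medskip

Our method is to iterate a round disk as long as its images remain disjoint. Let $r_0>0$
be such that $f$ is univalent in a neighborhood of the closure of
$\DD_{r_0}=\{|z|<r_0\}$.

\begin{definition}
A \emph{chain of length $N$} is a sequence $D_0,\ldots,D_N$ of pairwise disjoint subsets
of $\DD_{r_0}$ such that $D_0$ is an open round disk and $D_{n+1}=f(D_n)$ for
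$0\leq n<N$.
\end{definition}

We write $\cA$ for the euclidean area divided by $\pi$, so that $\cA(\DD_r)=r^2$.
Theorem \ref{thm_main} follows from two properties of chains, which hold whenever
$|\lambda|=1$.

\begin{theorem}[Chains are round]\label{thm_round}
If $r_0$ is small enough, every member $D_n$ of every chain satisfies
$$
(\diam D_n)^2\leq 32\,\cA(D_n)\ .
$$
\end{theorem}

\begin{theorem}[Long chains are small near $0$]\label{thm_small}
Let $r_0$ be as in Theorem \ref{thm_round}. For every $\eps>0$ there are an integer
$k\geq 1$ and a radius $0<\rho\leq r_0$ such that, for every member $D_n$ of a chain of
length $N\geq k$ and every $0<s\leq\rho$,
$$
D_n\subset\DD_s\quad\Longrightarrow\quad\diam D_n\leq\eps s\ .
$$
\end{theorem}

The reason for Theorem \ref{thm_round} is that, on a set of diameter $d$, the map $f$
distorts cross-ratios only by $\cO(d^2)$. As long as the $D_n$ are round, these errors are
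comparable to their areas. By disjointness the sum of the errors is small, and this makes
the next image round. Theorem \ref{thm_small} follows because $f$ is almost an isometry
near $0$, and $\DD_{2s}$ cannot contain many disjoint round sets of size $\eps s$.

\medskip

Given an orbit $z_n\to 0$, we then inflate a disk centered at $z_0$ until it touches one
of its first $N$ images, say the $q$-th. The integer $q$ stays bounded when
$N\to+\infty$. The dynamics carries the contact towards $0$, where Theorem
\ref{thm_small} gives $|z_N-z_{N-q}|=o(|z_N|)$. Hence $\lambda^q=1$.

\section{Historical background and sources of the method.}\label{sec_history}

We summarize the history from the detailed account in \cite{PM4}. In 1856 C. Briot and
J.-C. Bouquet \cite{BB} studied the equation $x\,dy/dx=ay+bx+\cdots$ near the origin.
They asserted that for $\Re a<0$ the holomorphic solution is the only one, even among
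multivalued solutions, that tends to $0$ with $x$. Their argument was incomplete.
H. Dulac \cite{D} disproved the assertion for negative rational $a$, and left open the
case of negative irrational $a$. By means of the holonomy of the holomorphic solution,
this case becomes Theorem \ref{thm_main} (see \cite{PM4}, Section 2). Independently,
P. Fatou \cite{F} asked whether the iterates of a domain can converge to an irrationally
indifferent fixed point, and M. Lyubich \cite{L} conjectured that they cannot.

\medskip

P\'erez-Marco announced Theorem \ref{thm_main} in \cite{PM1}. His proof starts from a
hedgehog, which is an invariant continuum containing the fixed point, and from the analytic
circle diffeomorphism obtained by uniformizing its complement \cite{PM2}. The hedgehog is
then surrounded by quasi-invariant curves. These were first obtained by renormalization,
and later, in \cite{PM3} and \cite{PM4}, from real estimates for circle diffeomorphisms
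and a hyperbolic form of the Denjoy-Yoccoz Lemma. The recent article \cite{PM5} constructs
them from weaker real estimates, still by way of the external circle map, Denjoy's Theorem
and continued fractions. It is noted in \cite{PM3} that no proof of Theorem
\ref{thm_main} without hedgehogs was known, and we are not aware of a later one. That
approach also shows that the dynamics on the hedgehog is uniformly recurrent, and describes
the orbits that accumulate on it. We neither use nor recover these results.

\medskip

The ingredients of our proof have classical models. Summing distortion over disjoint
iterates is the idea of A. Denjoy \cite{De}, and controlling size and distortion in a
single induction is that of A.~J. Schwartz \cite{S}. The quantity $E_F$ below is a
standard form of cross-ratio distortion in real dynamics (see J.-C. Yoccoz \cite{Y}, and
\cite{MS}, Chapter IV). Lemma \ref{lem_round} is an elementary substitute for the
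Ahlfors-Weill Theorem \cite{AW}, by which a map with small Schwarzian derivative sends a
disk to a quasidisk. Denjoy type arguments with area or volume in place of length were used
for diffeomorphisms of tori by A. Norton and D. Sullivan \cite{NS} and by A. Navas
\cite{N}, under geometric hypotheses such as the roundness of the wandering domains.
Arguments of a different kind, based on hyperbolic area, have recently been used to exclude
wandering Fatou components by Z. Ye \cite{Ye} and by N. Prochorov, L. Rempe and
J. Waterman \cite{PRW} (see also \cite{DPU}). In our problem no wandering domain is given,
only a single orbit, and roundness has to be proved.

\medskip

None of the results quoted in this section is used in what follows.

\section{Distortion of univalent maps.}

\subsection{Notations.}

We denote by $D(z,r)$ the open disk with center $z$ and radius $r$, and we put
$\DD=\DD_1$. For a univalent map $F$ and two distinct points $z,w$ of its domain, let
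$$
E_F(z,w)=\frac{|F'(z)|\,|F'(w)|\,|z-w|^2}{|F(z)-F(w)|^2}\ .
$$
The chain rule gives
\begin{equation}\label{eq_cocycle}
E_{F\circ G}(z,w)=E_F(G(z),G(w))\,E_G(z,w)\ .
\end{equation}
We have $E_F=1$ for affine maps and for $z\mapsto 1/z$, hence for all M\"obius maps.

\medskip

We fix $R>0$ such that $f$ is univalent on $\DD_{2R}$. All iterates are those of the
restriction of $f$ to this disk.

\subsection{Two estimates.}

\begin{lemma}\label{lem_quadratic}
There is $C>0$ such that, for all distinct $z,w\in\overline{\DD}_R$,
$$
|\log E_f(z,w)|\leq C\,|z-w|^2\ .
$$
\end{lemma}

\begin{proof}
The difference quotient $Q(z,w)=\int_0^1f'(w+t(z-w))\,dt$ is holomorphic and symmetric on
$\DD_{2R}\times\DD_{2R}$. It has no zeros, because $f$ is univalent. So on this bidisk
there is a holomorphic branch
$$
L(z,w)=\log\frac{f'(z)f'(w)}{Q(z,w)^2}
$$
with $L(0,0)=0$. It is symmetric and vanishes on the diagonal. On the diagonal we
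therefore have both $\partial_zL=\partial_wL$ and $\partial_zL+\partial_wL=0$, so
$\partial_zL=0$ there. Taylor's formula on the segment $[w,z]$ gives
$|L(z,w)|\leq C|z-w|^2$, where $C$ is any upper bound for $|\partial_z^2L|$ on
$\overline{\DD}_R\times\overline{\DD}_R$. Finally, $\log E_f=\Re L$.
\end{proof}

\begin{lemma}\label{lem_round}
Let $D$ be a round disk and let $F$ be univalent in a neighborhood of $\overline D$. If
$1/2\leq E_F(z,w)\leq 2$ for all distinct $z,w\in\overline D$, then
$$
(\diam F(D))^2\leq 32\,\cA(F(D))\ .
$$
\end{lemma}

\begin{proof}
Choose $a,b\in F(\overline D)$ with $|a-b|=d=\diam F(D)$. Since $F(D)$ is open, $a$ and
$b$ belong to $F(\partial D)$. By (\ref{eq_cocycle}) we are free to precompose $F$ with a
M\"obius map, so we may assume that $D=\DD$, $F(-1)=a$ and $F(1)=b$.

By continuity there is $-1<t<1$ such that $c=F(t)$ is equidistant from $a$ and $b$. Then
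$|a-c|=|b-c|\geq d/2$. Precomposing with the automorphism $z\mapsto(z+t)/(1+tz)$ of $\DD$,
which fixes $\pm1$, we may also assume that $c=F(0)$. The derivatives at $\pm 1$ cancel in
the following quotient, and we get
$$
\frac18\leq\frac{E_F(-1,0)\,E_F(0,1)}{E_F(-1,1)}
=\frac{|F'(0)|^2\,|a-b|^2}{4\,|a-c|^2\,|b-c|^2}
\leq\frac{4\,|F'(0)|^2}{d^2}\ .
$$
Thus $d^2\leq 32\,|F'(0)|^2$. We conclude by the mean value inequality,
\[
|F'(0)|^2\leq\frac1\pi\iint_{\DD}|F'|^2\,dx\,dy=\cA(F(\DD))\ .\qedhere
\]
\end{proof}

\section{Geometry of chains.}

From now on we fix $0<r_0\leq R$ such that
$$
32\,C\,r_0^2\leq\log 2\ ,
$$
where $C$ is the constant of Lemma \ref{lem_quadratic}. The closures of the members of a
chain are compact subsets of $\DD_{2R}$. Hence, for $0\leq n\leq N$, the iterate $f^n$ is
univalent in a neighborhood of $\overline{D_0}$ and maps $\overline{D_0}$ onto
$\overline{D_n}$.

\subsection{Roundness.}

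\begin{proof}[Proof of Theorem \ref{thm_round}]
We argue by induction on $n$. The inequality is true for the round disk $D_0$. Assume it
for $D_0,\ldots,D_{n-1}$. For distinct $z,w\in\overline{D_0}$, formula (\ref{eq_cocycle})
and Lemma \ref{lem_quadratic} give
$$
|\log E_{f^n}(z,w)|\leq C\sum_{j=0}^{n-1}(\diam D_j)^2
\leq 32\,C\sum_{j=0}^{n-1}\cA(D_j)\leq 32\,C\,r_0^2\leq\log 2\ ,
$$
because the $D_j$ are disjoint subsets of $\DD_{r_0}$. Lemma \ref{lem_round}, with
$F=f^n$ and $D=D_0$, gives the inequality for $D_n$.
\end{proof}

\subsection{Size near the fixed point.}

\begin{proof}[Proof of Theorem \ref{thm_small}]
Take an integer $k\geq 512/\eps^2$. The germs $f^j$ fix $0$ and have a derivative of
modulus $1$ there. So there is $0<\rho\leq r_0/2$ such that, for all integers $j$ with
$|j|<k$, the iterate $f^j$ is defined and univalent on $\DD_\rho$, with
$$
1/2\leq|(f^j)'|\leq 2\ .
$$
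Suppose that $N\geq k$ and that $D_n\subset\DD_s$ with $s\leq\rho$. There are at least $k$
integers $j$ such that $|j|<k$ and $0\leq n+j\leq N$. For each of them the set
$D_{n+j}=f^j(D_n)$ lies in $\DD_{2s}$, and $\cA(D_{n+j})\geq\cA(D_n)/4$. These sets are
disjoint, so $k\,\cA(D_n)/4\leq 4s^2$. By Theorem \ref{thm_round},
\[
(\diam D_n)^2\leq 32\,\cA(D_n)\leq\frac{512\,s^2}{k}\leq\eps^2s^2\ .\qedhere
\]
\end{proof}

\section{Proof of the main Theorem.}

The germ $f^{-1}$ satisfies the same hypothesis as $f$, so it is enough to consider
positive iteration. Suppose that $z_{n+1}=f(z_n)$, $z_n\neq 0$ and $z_n\to 0$. We will
show that $\lambda$ is a root of unity.

Let $k$ and $\rho$ be given by Theorem \ref{thm_small} for $\eps=1/4$. After discarding
finitely many terms, we have $2|z_n|\leq\rho$ for all $n\geq 0$. The points $z_n$ are
distinct, since an eventually periodic sequence of non-zero numbers does not tend to $0$.

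\medskip

\noindent\textit{Step 1: The largest disk.}
Fix $N\geq k$. Call a radius $r>0$ \emph{admissible} if the sets $D_n=f^n(D(z_0,r))$,
$0\leq n\leq N$, are defined, are pairwise disjoint, and satisfy
\begin{equation}\label{eq_inclusion}
D_n\subset D(z_n,|z_n|)\ .
\end{equation}
In this case $D_n\subset\DD_{2|z_n|}\subset\DD_{r_0}$, so these sets form a chain.

Small radii are admissible, and admissible radii are at most $|z_0|$. Their supremum $r_N$
is admissible too, because any two points of $D(z_0,r_N)$ lie in a disk $D(z_0,r)$ with
$r$ admissible. From now on $D_0,\ldots,D_N$ is the chain given by $r_N$. It depends on
$N$. By Theorem \ref{thm_small} with $s=2|z_n|$,
\begin{equation}\label{eq_half}
\diam D_n\leq|z_n|/2\qquad(0\leq n\leq N)\ .
\end{equation}

\medskip

\noindent\textit{Step 2: A contact.}
Since $z_n\in D_n$, inequality (\ref{eq_half}) shows that the compact set $\overline{D_n}$
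is contained in the open disk $D(z_n,|z_n|)$. If the sets $\overline{D_n}$ were pairwise
disjoint, then by continuity a radius slightly larger than $r_N$ would be admissible. So
there are $0\leq i<j\leq N$ and $x,y\in\overline{D_0}$ with $f^i(x)=f^j(y)$.

Put $q=j-i$. As $f$ is injective we have $x=f^q(y)$, and then $f^{N-q}(x)=f^N(y)$.
Therefore $\overline{D_0}$ meets $\overline{D_q}$, and $\overline{D_{N-q}}$ meets
$\overline{D_N}$.

\medskip

\noindent\textit{Step 3: The contact time is bounded.}
Since $\overline{D_0}$ meets $\overline{D_q}$, inequality (\ref{eq_half}) gives
$$
|z_0|-|z_q|\leq|z_0-z_q|\leq\frac{|z_0|+|z_q|}{2}\ ,
$$
so $|z_q|\geq|z_0|/3$. Only finitely many integers $q$ have this property, because
$z_n\to0$. Hence one and the same $q\geq1$ occurs in Step 2 for infinitely many $N$. We
fix this $q$ and consider only these values of $N$.

\medskip

\noindent\textit{Step 4: The multiplier.}
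Let $\eps>0$ be arbitrary. For $N$ large enough, (\ref{eq_inclusion}) allows us to apply
Theorem \ref{thm_small} with this $\eps$ to $D_N$ with $s=2|z_N|$, and to $D_{N-q}$ with
$s=2|z_{N-q}|$. The closures of these two sets meet, so
$$
|z_N-z_{N-q}|\leq\diam D_N+\diam D_{N-q}\leq 2\eps\,(|z_N|+|z_{N-q}|)\ .
$$
We divide by $|z_{N-q}|$ and let $N\to+\infty$. Since
$z_N/z_{N-q}=f^q(z_{N-q})/z_{N-q}$ tends to $\lambda^q$, we obtain
$|\lambda^q-1|\leq 4\eps$. Thus $\lambda^q=1$, which is impossible for irrational
$\alpha$. This proves Theorem \ref{thm_main}. \qed

\end{document}
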